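# Minimax rates and constants for Lévy-driven moving averages observed at low frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belomestny, Panov and Woerner estimate the Lévy density driving a moving average at rate $(\log n)^{-\alpha/2}$. We determine the exact minimax rate for their class and their loss. Its exponent is $(\alpha+c)(3/2+2\gamma/\pi)$, more than three times theirs. Away from the origin the minimax risk decays faster than every power of $\log n$, and we find the order of its logarithm. On Sobolev classes we find the exact minimax constant. No condition on the Mellin transform of the kernel is needed, and the lower bounds concern the joint law of the dependent sample.

## 1. Introduction

### 1.1 The model

We observe $Z_\Delta,\dots,Z_{n\Delta}$, where
$$Z_t=\int_{\mathbb R}K(t-s)\,dL_s .$$
The step $\Delta>0$ is fixed and $K$ is known. The Lévy process $L$ has Lévy density $\nu$, and the target is $g(x)=x^2\nu(x)$. With $\theta=(b,\sigma,g)$, the characteristic exponent of $L$ is
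$$\psi_\theta(u)=ibu-\tfrac12\sigma^2u^2+\int(e^{iux}-1-iux)\,x^{-2}g(x)\,dx .$$
Thus $-\psi_\theta''=\sigma^2+\hat g$, where $\hat g(u)=\int e^{iux}g(x)\,dx$. For $f\in L^1\cap L^2$ we have $E\exp(i\int f\,dL)=\exp\int\psi_\theta(f(s))\,ds$; see [9].

Throughout we assume
$$K\ge0,\qquad \|K\|_1>0,\qquad \operatorname*{ess\,sup}_s\sum_{j\in\mathbb Z}K(j\Delta-s)<\infty. \tag{K}$$
In particular $K\in L^1\cap L^\infty$. Let $V$ be the linear span of the functions $K(j\Delta-\cdot)$, $j\in\mathbb Z$, and put
$$\kappa=\sup_{0\ne f\in V}\frac{\|f\|_\infty}{\|f\|_2}\in(0,\infty].$$
If the Gram matrix of these functions is bounded below, then $\kappa<\infty$ by (K). The same holds if $K$ has compact support, since $V$ is then finite-dimensional on each grid cell.

Fix $\alpha,A,A',R>0$, $c\in(0,1)$ and $\gamma\in(0,\pi/2)$. Write $\mathcal Mg(z)=\int_0^\infty x^{z-1}g(x)\,dx$. Let $\mathcal G$ be the class of continuous $g\ge0$ that vanish on $(-\infty,0]$ and satisfy

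- (A1) $\int(1+|u|)^\alpha|\hat g(u)|\,du\le A$;
- (A2) $\int e^{\gamma|v|}|\mathcal Mg(c+iv)|\,dv\le A$;
- (A3) $\int_0^\infty(x^{-1}\vee1)\,g(x)\,dx\le A$;
- (A4) $\int_1^\infty e^{Rx}x^{-2}g(x)\,dx\le A'$.

### 1.2 Known results

Belomestny, Panov and Woerner [1, Theorems 1 and 2, Corollary 1] work under (A1)–(A4) with $\alpha<1$ and known $\sigma$. For kernels $|x|^re^{-\lambda|x|}$, their estimator $g_n$ satisfies
$$\sup_{x>0}x^c|g_n(x)-g(x)|\lesssim(\log n)^{-\alpha/2} \tag{1}$$
with probability tending to one. I know of no better rate for this problem when $\sigma>0$.

Their hypotheses include $\sum_j|\hat K(2\pi j/\Delta)|<\infty$, which implies (K) by Poisson summation. They also bound the Gram matrix from below, so $\kappa<\infty$. Our upper and lower bounds therefore both apply in their setting.

Belomestny, Orlova and Panov [2] give logarithmic rates for the drift, volatility and jump intensity, for the kernels $(1-a|x|)_+^{1/a}$. Their lower-bound argument compares one-dimensional marginals.

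Karcher, Roth, Spodarev and Walk [3] and Glück, Roth and Spodarev [4] obtain polynomial rates in pure-jump models. They assume mixing or finite-range dependence, and either a step kernel with a dominant value or a lower bound on its Mellin transform.

For independent increments with a Gaussian part, logarithmic rates are due to Neumann and Reiß [5] and Gugushvili [6].

### 1.3 New results

Put
$$\rho=\frac{\pi}{\pi+2\gamma},\qquad \chi=\frac{2+\rho}{2+2\rho}=\frac{3\pi+4\gamma}{4\pi+4\gamma}\in\Big(\frac34,\frac56\Big),$$
$$W_n=\frac{(\log n)^{3/2+2\gamma/\pi}}{(\log\log n)^{1+2\gamma/\pi}},\qquad r_n=\frac{(\log\log n)^c}{W_n^{\alpha+c}} .$$
For $B,\bar\sigma>0$, let $\Theta_1=\{\theta:|b|\le B,\ 0\le\sigma\le\bar\sigma,\ g\in\mathcal G\}$.

**Theorem 1.** Assume (K). There is an estimator $\tilde g$ such that, for every $x_0>0$, some constant $C$ and all large $n$,
$$\sup_{\Theta_1}E\sup_{x>0}x^c|\tilde g(x)-g(x)|\le Cr_n, \tag{2}$$
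$$\sup_{\Theta_1}E\sup_{x\ge x_0}|\tilde g(x)-g(x)|\le\exp\big(-(\log n)^\chi/C\big). \tag{3}$$
If $\kappa<\infty$, both bounds are optimal. For large $n$, every estimator $\check g$ satisfies
$$\sup_{\Theta_1}E\sup_{x>0}x^c|\check g(x)-g(x)|\ge r_n/C, \tag{4}$$
$$\sup_{\Theta_1}E|\check g(x_0)-g(x_0)|\ge\exp\big(-C(\log n)^\chi\big). \tag{5}$$
The lower bounds hold even if $b=0$ and $\sigma>0$ are known.

In particular, $r_n$ is of smaller order than the cube of the rate (1).

The second theorem drops (A1)–(A3) and allows jumps of both signs. Fix $\sigma>0$. Let $\Theta_2$ consist of all $(b,\sigma,g)$ with
$$g\ge0,\qquad |b|\le B,\qquad \|g\|_2\le B,\qquad \int e^{R|x|}g(x)\,dx\le B.$$
Let $\Theta_2(\beta,Q)$ be the subset on which $|g|_\beta^2:=\frac1{2\pi}\int|u|^{2\beta}|\hat g(u)|^2du\le Q^2$.

**Theorem 2.** Assume (K). For all $\beta,Q>0$,
$$\lim_{n\to\infty}(\log n)^\beta\,\inf_{\check g}\sup_{\Theta_2(\beta,Q)}E\|\check g-g\|_2^2=Q^2\Big(\frac\sigma\kappa\Big)^{2\beta}.$$
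The right side is $0$ if $\kappa=\infty$. A single estimator attains the limit for all $\beta$ and $Q$.

Section 8 computes $\kappa$ for standard kernels.

**Scope.** Optimality is not claimed for the submodel $\sigma=0$, and the optimal rate is not determined when $\kappa=\infty$. The estimator in Theorem 1 uses the parameters of the class. Computation is not addressed.

**Sources of the ideas.** The minimum-distance estimator follows [5], and the covariance bound in Section 2 appears in [2]. Extrapolating a Fourier transform under a support constraint is classical; see Meister [7] for its use in deconvolution. Sharp constants governed by the bias are known in density deconvolution [8]. The main steps here are a quantitative form of Titchmarsh's convolution theorem [10] and the comparison of joint laws in Sections 5 and 7.

**Conventions.** We write $\ell=\log\log n$ and always take $n$ large. The positive constants $C,C_i,c_i$ do not depend on $n$ or $\theta$. We often use the *two-constants theorem* [11]: if a holomorphic $F$ is bounded by $M$ on a domain and by $\varepsilon\le M$ on part of the boundary, then $|F(z)|\le M(\varepsilon/M)^{\omega(z)}$, where $\omega$ is the harmonic measure of that part.

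## 2. The estimator

Call $f\in V$ *admissible* if $\operatorname{ess\,sup}f=1$, $\operatorname{ess\,inf}f>-1$, and $\int f^k\neq0$ for all integers $k\ge2$. For example, $K(-\cdot)/\|K\|_\infty$ is admissible.

**Lemma 3.** The infimum of $\|f\|_2$ over admissible $f$ is $1/\kappa$.

*Proof.* Take $f=\sum a_jK(j\Delta-\cdot)$, scaled so that $\operatorname{ess\,sup}f=\|f\|_\infty=1$. Put $p=\sum|a_j|K(j\Delta-\cdot)\ge|f|$. For $0<\varepsilon<1$, the function $f+\varepsilon p$ has essential supremum at least $1+\varepsilon$ and essential infimum at least $-1+\varepsilon$. Each $\int(f+\varepsilon p)^k$ is a nonzero polynomial in $\varepsilon$. Let $\varepsilon\to0$, avoiding the countably many roots, and normalise. ∎

Fix an admissible $f$. Let $\mu_+$ and $\mu_-$ be the images of $f^2ds$ and $f|f|\,ds$ under $s\mapsto-\log|f(s)|$. These are finite real measures on $[0,\infty)$. By admissibility they are nonnegative near $0$ and have $0$ in their support. Their Laplace transforms $m_\pm$ therefore satisfy
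$$x^{-1}\log|m_\pm(x)|\to0\qquad(x\to+\infty). \tag{6}$$
Since $\int f^{k+2}$ is nonzero and equals $m_+(k)$ or $m_-(k)$, we get $|\int f^{k+2}|\ge2^{-k}/C$.

Let $\Theta$ be $\Theta_1$ or $\Theta_2$; in the second case put $\bar\sigma=\sigma$. For some $r_0\in(0,1]$, both $\|g\|_2$ and $\int e^{r_0|x|}g$ are bounded on $\Theta$. So $\psi_\theta''$ is holomorphic and uniformly bounded on the strip $|\operatorname{Im}u|<r_0$.

The variables $Z_j^f=\int f(s-j\Delta)\,dL_s$ are linear combinations of the data for $n-O(1)$ consecutive $j$. Let $\Phi_n$ be their empirical characteristic function and $\Phi_\theta$ their true one. Put
$$\|\Phi\|_*^2=\int|\Phi(u)|^2(1+u^2)^{-2}du.$$
Choose a sequence in $\Theta$ whose characteristic functions are dense in $\{\Phi_\theta:\theta\in\Theta\}$ for this norm. Let $\tilde\theta=(\tilde b,\tilde\sigma,\tilde g)$ be its first member with
$$\|\Phi_n-\Phi_{\tilde\theta}\|_*\le\inf_{\theta'\in\Theta}\|\Phi_n-\Phi_{\theta'}\|_*+n^{-1/2}.$$
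Define
$$d=\tilde g-g,\qquad D=\tilde\sigma^2-\sigma^2+\hat d,\qquad T(u)=\int f(s)^2D(uf(s))\,ds.$$

**Proposition 4.** Let $U=\tau\sqrt{\log n}$ with $0<\tau\bar\sigma\|f\|_2<1$, and put $u_0=r_0/16$. There is $\delta>0$ such that, uniformly in $\theta\in\Theta$, the following holds on an event $\Omega_n$ of probability at least $1-n^{-\delta}$:
$$|T|\le n^{-\delta}\ \text{ on }[-U,U],\qquad |D|\le n^{-\delta}\ \text{ on }[-u_0,u_0].$$

*Proof.* Since $\psi_\theta''$ is bounded, $|\psi_\theta(v+w)-\psi_\theta(v)-\psi_\theta(w)|\le C|vw|$ for real $v,w$. The exponential is 1-Lipschitz on the left half-plane. Hence
$$|\operatorname{Cov}(e^{iuZ_0^f},e^{iuZ_j^f})|\le Cu^2\int|f(s)f(s-j\Delta)|\,ds.$$
This is summable in $j$ by (K). So $E\|\Phi_n-\Phi_\theta\|_*^2\le C/n$, and the triangle inequality gives $E\|\Phi_{\tilde\theta}-\Phi_\theta\|_*^2\le C/n$.

By Cauchy–Schwarz, $\int(1-\cos vx)x^{-2}g(x)\,dx\le C|v|^{3/2}$. Therefore
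$$|\Phi_\theta(u)|^2\ge\exp(-\bar\sigma^2\|f\|_2^2u^2-C|u|^{3/2}).$$
Put $6\delta_1=1-\tau^2\bar\sigma^2\|f\|_2^2$. On $I=[-U-1,U+1]$ we then have $|\Phi_\theta(u)|^2(1+u^2)^{-2}\ge n^{5\delta_1-1}$.

Let $H(u)=\int(\psi_{\tilde\theta}-\psi_\theta)(uf(s))\,ds$, so that $e^H=\Phi_{\tilde\theta}/\Phi_\theta$. By Markov's inequality, with probability at least $1-Cn^{-\delta_1}$,
$$\int_I|e^H-1|^2\le n^{-4\delta_1}.$$
Work on this event. We have $H(0)=0$ and $|H'|\le CU$ on $I$. If $|H|$ reached $\varepsilon=n^{-\delta_1}$ on $I$, it would lie in $[\varepsilon/2,\varepsilon]$ on an interval of length $\varepsilon/(CU)$. The integral would then be at least $\varepsilon^3/(CU)$, a contradiction. So $|H|\le n^{-\delta_1}$ on $I$.

On the disc of radius $r_0$ about any $u\in[-U,U]$, the function $H$ is holomorphic and bounded by $CU^2$. Apply the two-constants theorem to both half-discs, and then Cauchy's estimate to $T=-H''$. For some $\delta_2>0$ this gives $|T|\le n^{-\delta_2}$ within distance $r_0/4$ of $[-U,U]$.

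The Taylor coefficients at $0$ satisfy $T_k=D_k\int f^{k+2}$. Hence $|D_k|\le Cn^{-\delta_2}(8/r_0)^k$. Sum the series for $|u|\le u_0$ and take $\delta<\min(\delta_1,\delta_2)$. ∎

## 3. A quantitative Titchmarsh theorem

We must pass from $T$ to $D$, although $m_\pm$ may have complex zeros and may decay quickly. Condition (6) will suffice.

Call a function $F$ on $\mathbb R$ *$r$-regular at $t_0$* if, on $[t_0-r,t_0+r]$, it agrees with a function that is holomorphic near the disc $|z-t_0|\le r$ and bounded by 1 on that disc.

**Lemma 5.** Let $F$ be measurable and $r$-regular at $0$, with $|F|\le1$. If $Sr^2\ge1$, then
$$|F(0)|\le Sr\sup_{|y|\le2Sr}\Big|\int F(t)e^{-St^2-iyt}dt\Big|+2e^{-Sr^2}.$$

*Proof.* Put $Y=2Sr$ and $\varphi(t)=F(t)e^{-St^2}$. Let $\Gamma_+$ and $\Gamma_-$ be the real line with $[-r,r]$ replaced by the upper and the lower semicircle. By the residue theorem,
$$\frac1{2\pi}\int_{-Y}^Y\hat\varphi=\int\varphi(t)\frac{\sin Yt}{\pi t}dt=F(0)+\int_{\Gamma_+}\frac{\varphi(t)e^{iYt}}{2\pi it}dt-\int_{\Gamma_-}\frac{\varphi(t)e^{-iYt}}{2\pi it}dt.$$
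For $t=re^{i\phi}$ with $0\le\phi\le\pi$,
$$\operatorname{Re}(-St^2+iYt)=-Sr^2(1-2\sin^2\phi+2\sin\phi)\le-Sr^2.$$
The lower semicircle is symmetric. So the two semicircles together contribute at most $e^{-Sr^2}$. The real tails contribute at most $e^{-Sr^2}/(\pi Sr^2)$. ∎

**Lemma 6.** Let $\mu$ be a finite real measure on $[0,\infty)$ whose Laplace transform $m$ satisfies (6). For every $\eta\in(0,1)$ there is $X_0$ such that the following holds for $X\ge X_0$.

Let $F$ be measurable and supported in $[-X,0]$, with $|F|\le1$ and
$$|(F*\mu)(t)|\le e^{Xt}\qquad(t\le0).$$
If $F$ is $r$-regular at some $t_0\le-2\eta$, where $0<r\le\eta/2$, then $|F(t_0)|\le CX^3e^{-rX/16}$.

*Proof.* We may assume that $\mu$ has total variation at most 1. Then $|m|\le1$ on the right half-plane. Let $G(z)=\int F(t)e^{-zt}dt$. The function $v=\log^+(|G|/X)$ is subharmonic on $\mathbb C$ and vanishes for $\operatorname{Re}z\le0$.

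*Step 1: a bound on $G$.* For $0<x=\operatorname{Re}z<X$, the Laplace transform of $F*\mu$ satisfies $|G(z)m(z)|\le(X-x)^{-1}+x^{-1}$. Hence
$$v(z)\le\log^+\frac1{x(X-x)}+\log\frac1{|m(z)|}.$$
Apply Poisson's inequality to $\log|m|\le0$ in the half-plane $\operatorname{Re}z>x$, at the point $2X$. The Poisson kernel is at least $1/(8X)$ at $x+iy$ for $|y|\le X$. By (6), uniformly in $x\in(0,X)$,
$$\int_{-X}^X\log\frac1{|m(x+iy)|}\,dy\le8X\log\frac1{|m(2X)|}=o(X^2).$$
So the area integral of $v$ over the square $|\operatorname{Re}z|,|\operatorname{Im}z|<X$ is $o(X^3)$, uniformly in $F$. The sub-mean inequality on discs of radius $X/2$ gives $v=o(X)$ on $|z|\le X/2$.

In the right half of the disc $|z|<X/2$, the harmonic measure of the arc is at most $C\operatorname{Re}z/X$ when $|z|\le X/4$. Since $v=0$ on the diameter, for $X\ge X_0$ we obtain
$$|G(z)|\le Xe^{\eta\operatorname{Re}z}\qquad(\operatorname{Re}z\ge0,\ |z|\le X/4). \tag{7}$$

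*Step 2: recovering $F(t_0)$.* Put $S=X/(16r)$. We may assume $Sr^2\ge1$, since otherwise the claim is trivial. For $|y|\le2Sr=X/8$, Fourier inversion of the Gaussian gives
$$\int F(t_0+t)e^{-St^2-iyt}dt=\frac1{2i\sqrt{\pi S}}\int_{i\mathbb R}G(z)\,e^{zt_0+(z-iy)^2/(4S)}dz.$$
Replace the segment $|z|\le X/4$ by the right semicircle. On it, with $x=\operatorname{Re}z$,
$$\frac{\operatorname{Re}(z-iy)^2}{4S}=\frac{2x^2-|z-iy|^2}{4S}\le2rx-\frac{rX}{16}.$$
By (7), $t_0\le-2\eta$ and $2r\le\eta$, the integrand there is at most $Xe^{-rX/16}$.

On the rest of the axis, $|G|\le X$ and $|z-iy|\ge X/8$. The Gaussian tail bound shows that this part contributes at most $Xe^{-rX/16}$. The whole expression is therefore at most $CX^2e^{-rX/16}$, and Lemma 5 finishes the proof. ∎

**Corollary 7.** Fix $\eta\in(0,1)$ and $C_0$. Let
$$1\le W\le(\log n)^3,\qquad 4\ell\le X\le(\log n)^{0.9},\qquad 0<r\le\eta/2.$$
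Suppose that $\Omega_n$ occurs and that

1. $|T(u)|\le C_0\big((|u|/W)^X+n^{-\delta}\big)$ on $[-W,W]$;
2. $D$ is holomorphic and bounded by $C_0$ near $\{\pm u:0<|u|\le W,\ |\arg u|\le r\}$.

Then $|D(u)|\le CX^3e^{-rX/16}$ for real $|u|\le e^{-2\eta}W$.

*Proof.* Let $D_\pm,T_\pm$ be the even and odd parts of $D,T$. Then $T_\pm(u)=\int D_\pm(ue^{-y})\,\mu_\pm(dy)$. Put $J=[\log(u_0/(eW)),0]\subset[-4\ell,0]$, and let
$$F(t)=C_1^{-1}D_\pm(We^t)1_J(t).$$
On $J$ we have $e^{Xt}\ge e^{-4\ell X}\ge n^{-\delta}$. Also on $J$, Proposition 4 shows that $C_1(F*\mu_\pm)(t)$ differs from $T_\pm(We^t)$ by at most $\|f\|_2^2n^{-\delta}$. To the left of $J$ the convolution vanishes.

So for large $C_1$, Lemma 6 applies at every $t_0$ with $u_0\le We^{t_0}\le e^{-2\eta}W$. For $|u|\le u_0$, use Proposition 4 directly. ∎

## 4. The upper bounds

### 4.1 Proof of (2) and (3)

Take $\Theta=\Theta_1$ and $f=K(-\cdot)/\|K\|_\infty$. Fix $\tau$ as in Proposition 4.

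**Step 1: analytic continuation.** By (A2) and Mellin inversion, every $g\in\mathcal G$ extends holomorphically to $|\arg x|<\gamma$, and continuously to the boundary rays, with $|g(x)|\le A|x|^{-c}$. In particular the losses in (2) and (3) are bounded. The complement of $\Omega_n$ thus contributes $O(n^{-\delta})$, and we work on $\Omega_n$.

Rotate the ray of integration in $\hat g$ to $e^{i\phi}\mathbb R_+$, where $|\phi|\le\gamma$. By Cauchy's theorem the resulting functions agree on the positive imaginary axis. They continue $\hat g$ to the sector $\Sigma=\{-\gamma<\arg u<\pi+\gamma\}$, with
$$|\hat g(u)|\le C\big(\operatorname{Im}(ue^{i\phi})\big)^{c-1}\quad\text{whenever }\operatorname{Im}(ue^{i\phi})>0. \tag{8}$$
Also, $\hat g$ is bounded for $\operatorname{Im}u>-r_0$. We draw three consequences.

- $D$ is bounded on the sector $-3\gamma/4\le\arg u\le\pi+3\gamma/4$.
- $T$ is bounded on the upper half-plane, because $f\ge0$.
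- $T$ is holomorphic on $\Sigma$ and bounded on $i+\Sigma$. Indeed, every $u\in i+\Sigma$ has $\operatorname{Im}(ue^{i\phi})\ge\cos\gamma$ for some $|\phi|\le\gamma$, and $\int f^{1+c}<\infty$.

**Step 2: $T$ stays small far beyond $U$.** By the two-constants theorem in the upper half-plane, $|T|\le Cn^{-\delta/2}$ on the upper half-disc of radius $U$.

The map $\zeta=(-iu-1)^\rho$ sends $i+\Sigma$ onto the right half-plane. It sends $iU/2$ to $a=(U/2-1)^\rho$. Since $1<1/\rho<2$, the preimage of the disc $|\zeta-a|\le a/10$ lies in $|u-iU/2|\le U/4$, which is inside that half-disc.

Consider the Green function
$$\mathsf G(\zeta)=\log\Big|\frac{\zeta+a}{\zeta-a}\Big|=\frac12\log\Big(1+\frac{4a\operatorname{Re}\zeta}{|\zeta-a|^2}\Big).$$
It vanishes on the imaginary axis and is at most $\log21$ on the circle $|\zeta-a|=a/10$. By the maximum principle, outside this circle,
$$\log|T|\le\log C-\frac{\delta\log n}{2\log21}\,\mathsf G(\zeta).$$
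For real $|u|\ge U$ we have $a\le|\zeta|\asymp|u|^\rho$ and $|\arg\zeta|\le\rho(\pi+\gamma)/2<\pi/2$. Hence $\mathsf G(\zeta)\ge(U/|u|)^\rho/C$, and
$$|T(u)|\le C\exp\big(-c_1(U/|u|)^\rho\log n\big)\qquad(u\in\mathbb R,\ |u|\ge U). \tag{9}$$

**Step 3: inversion.** For $4\ell\le X\le(\log n)^{0.9}$, put
$$W=U\,(c_1\rho\log n/X)^{1/\rho}\in[U,(\log n)^3].$$
The right side of (9) equals $C\exp(-(X/\rho)(W/|u|)^\rho)$. This is at most $C(|u|/W)^X$, because $y^\rho/\rho\ge\log y$. Corollary 7, with $\eta=1/2$ and $r=\min(1/4,\gamma/2)$, gives
$$|D|\le e^{-c_2X}\quad\text{on }[-W/e,W/e]. \tag{10}$$
Here and in Step 4 the constants do not depend on $X$.

**Step 4: two bounds on $d$.** Average $D$ over $[W/6,W/3]$. By (10) and (A1),
$$|\tilde\sigma^2-\sigma^2|\le e^{-c_2X}+CW^{-1-\alpha}.$$
This and (10) bound $\hat d$ on $[-W/e,W/e]$, and (A1) bounds its integral outside. Fourier inversion gives
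$$\|d\|_\infty\le C(We^{-c_2X}+W^{-\alpha}). \tag{11}$$

For $x>0$ we also have
$$d(x)=\frac1\pi\operatorname{Re}\int_{e^{-i\gamma/2}\mathbb R_+}D(u)e^{-iux}du.$$
To see this, rotate the inversion integral for $\hat d$, using (8) and Jordan's lemma. The constant $\tilde\sigma^2-\sigma^2$ contributes a purely imaginary number.

On this ray $|D|\le C$. For $s\le W/6$, apply the two-constants theorem and (10) in the domain $\{s/2<|u|<2s,\ -3\gamma/4<\arg u<0\}$. By scale invariance, $|D(se^{-i\gamma/2})|\le Ce^{-c_3X}$. Decreasing $c_3\le c_2$ if necessary, we obtain
$$|d(x)|\le\frac Cx\big(e^{-c_3X}+e^{-c_3xW}\big). \tag{12}$$

**Step 5: choice of $X$.** For (2), take $X=M\ell$, with $M\ge4$ so large that $We^{-c_3X}\le W^{-\alpha-1}$. This is possible because $W\le(\log n)^3$. Then $W\asymp W_n$.

- For $x\le X/W$, (11) gives $x^c|d(x)|\le C(\ell/W)^cW^{-\alpha}\le Cr_n$.
- For $x\ge X/W$, (12) gives $x^c|d(x)|\le CWe^{-c_3X}\le Cr_n$.

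For (3), take $X=(\log n)^\chi$. Then $W\asymp X$, and (12) gives the claim. The estimator does not depend on $X$, so it satisfies both bounds. ∎

### 4.2 The upper bound in Theorem 2

Take $\Theta=\Theta_2$, so that $D=\hat d$. Let $0<\tau'<\kappa/\sigma$. By Lemma 3 there are an admissible $f$ and $\eta\in(0,1)$ such that $\tau=e^{2\eta}\tau'$ satisfies $\tau\sigma\|f\|_2<1$.

Apply Corollary 7 with $W=U$, $X=U^{3/2}$ and $r=r_0/(2U)$. Its first condition holds on $\Omega_n$. The second holds because $D$ is bounded on the strip $|\operatorname{Im}u|<r_0$. So on $\Omega_n$,
$$|\hat d(u)|\le CU^{9/2}e^{-r_0\sqrt U/32}\qquad(|u|\le\tau'\sqrt{\log n}).$$
Define $g^*$ by restricting the Fourier transform of $\tilde g$ to this interval. Since $\hat d$ is always bounded, Plancherel's theorem gives
$$\sup_{\Theta_2(\beta,Q)}E\|g^*-g\|_2^2\le e^{-(\log n)^{1/5}}+Q^2(\tau'^2\log n)^{-\beta}\qquad(n\ge n(\tau')).$$
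Neither $g^*$ nor $n(\tau')$ depends on $(\beta,Q)$. Let $\tau'$ increase to $\kappa/\sigma$ so slowly with $n$ that $n\ge n(\tau')$. ∎

## 5. Comparing joint laws

From now on $\kappa<\infty$, $b=0$, and $\sigma>0$ is fixed. We consider families $g_t=g_0+td\ge0$, $t\in[-1,1]$, where $d$ is now deterministic.

Let $e=(e_1,\dots,e_N)$ be an orthonormal basis of the span of $K(j\Delta-\cdot)$, $1\le j\le n$. The data are a function of $Y=\int e(s)\,dL_s\in\mathbb R^N$, whose Gaussian part has covariance $\sigma^2I_N$. Put $\lambda(s)=|e(s)|$. Then
$$\lambda\le\kappa\ \text{ a.e.},\qquad\int\lambda^2=N\le n. \tag{13}$$
The first bound follows by applying the definition of $\kappa$ to $a\cdot e$ for a countable dense set of unit vectors $a$.

Let $p_t$ and $\Phi_t$ be the density and characteristic function of $Y$ under $g_t$. Put
$$h(u)=\int(e^{iux}-1-iux)x^{-2}d(x)\,dx.$$
Then $\partial_t\Phi_t(a)=\int\Phi_t(a)h(a\cdot e(s))\,ds$. Let $\varrho_{t,s}$ be the inverse Fourier transform of $a\mapsto\Phi_t(a)h(a\cdot e(s))$. The Gaussian factor and (13) justify Fubini's theorem, so
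$$p_1-p_{-1}=\int_{-1}^1\!\int_{\mathbb R}\varrho_{t,s}\,ds\,dt. \tag{14}$$

**Lemma 8.** Suppose $|\hat d|\le1$ on $\mathbb R$ and $|\hat d|\le\varepsilon$ on $[-U,U]$. Then
$$\|\varrho_{t,s}\|_1\le C\lambda(s)^2\big(\varepsilon+e^{-\sigma^2U^2/(4\lambda(s)^2)}\big),$$
where $C$ depends only on $\sigma$.

*Proof.* Assume $\lambda=\lambda(s)>0$ and put $v=a\cdot e(s)/\lambda$. The function $\Phi_t(a)$ is $e^{-\sigma^2v^2/2}$ times a characteristic function. Convolution with a probability measure contracts total variation. So $\|\varrho_{t,s}\|_1$ is at most the $L^1(\mathbb R)$ norm of the inverse transform of
$$\phi(v)=e^{-\sigma^2v^2/2}h(\lambda v).$$
By Cauchy–Schwarz and Plancherel, that norm is at most $\|\phi\|_2+\|\phi'\|_2$.

We have $h''=-\hat d$ and $h(0)=h'(0)=0$. Hence $|h(\lambda v)|$ and $|\partial_v[h(\lambda v)]|$ are both at most $\lambda^2(1+v^2)(\varepsilon+1_{|v|>U/\lambda})$. Integration gives the claim. ∎

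We use the standard two-point bound. For a seminorm $\|\cdot\|$, an exponent $j\in\{1,2\}$ and any estimator $\check g$,
$$\max_{t=\pm1}E_t\|\check g-g_t\|^j\ge\|d\|^j\big(1-\tfrac12\|p_1-p_{-1}\|_1\big). \tag{15}$$
It follows by integrating $\|\check g-g_1\|^j+\|\check g-g_{-1}\|^j\ge2\|d\|^j$ against $\min(p_1,p_{-1})$.

## 6. The lower bounds in Theorem 1

### 6.1 An oscillating function on the half-line

Put $\vartheta=\rho\pi/2$ and $\omega=2\rho\sin\vartheta$. For large real $k$ define
$$\Lambda(p)=\exp\big(-k(p^\rho+p^{-\rho})-p^{1/2}-p^{-1/2}\big),\qquad N_k=k^{-1/2}e^{-2k\cos\vartheta}.$$
Let $w$ be the real Schwartz function with $\hat w(u)=\Lambda(-iu)/N_k$. Fix an integer $j>\alpha$.

**Lemma 9.** The following hold with constants independent of $k$.

1. $w=0$ on $(-\infty,0]$, and its Laplace transform is $\Lambda/N_k$.
2. $w$ extends holomorphically to $|\arg x|<\gamma$. There $|(x\partial_x)^mw|\le Ck^2/N_k$ for $m=0,1,2$.
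3. $\int(1+|u|)^j|\hat w(u)|\,du\le C$, and $|w(x)|\le C_0(1-e^{-x})^j$ for $x>0$.
4. There is $x_k\in[\omega k,\omega k+2\pi]$ with $w(x_k)\ge1/C$.

*Proof.* On the sector $|\arg p|\le\pi/2+\gamma$ we have $\operatorname{Re}p^{\pm\rho}\ge0$ and $\operatorname{Re}p^{\pm1/2}\ge|p|^{\pm1/2}/C$. So on this sector
$$|(p\partial_p)^m\Lambda(p)|\le Ck^2e^{-|p|^{1/2}/C}\qquad(m\le2). \tag{16}$$

(1) We have $w(x)=(2\pi iN_k)^{-1}\int_{i\mathbb R}\Lambda(p)e^{px}dp$. For $x\le0$, close the contour to the right. The Laplace transform of $w$ and $\Lambda/N_k$ are then bounded and holomorphic on the right half-plane, with the same boundary values.

(2) For $x>0$,
$$w(x)=\frac1{2\pi N_kx}\int_{\mathbb R}\Lambda(it/x)e^{it}dt.$$
This formula defines the extension, and (16) gives the bounds.

(3) For $u=e^y$,
$$(-iu)^\rho+(-iu)^{-\rho}=2\cos\vartheta\cosh\rho y-2i\sin\vartheta\sinh\rho y. \tag{17}$$
Hence $|\hat w(\pm e^y)|\le\sqrt k\exp(-k\rho^2y^2\cos\vartheta)$, which gives the integral bound. So $w$ and $w^{(j)}$ are uniformly bounded. By (1) and Taylor's formula, $|w(x)|\le C\min(1,x^j)$.

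(4) In $w(x)=\pi^{-1}\operatorname{Re}\int_0^\infty\hat w(u)e^{-iux}du$, substitute $u=e^{v/\sqrt k}$. For $x\in[\omega k,\omega k+2\pi]$, (17) shows that the phase terms of order $\sqrt k$ cancel. The bound in (3) justifies dominated convergence. Uniformly in these $x$,
$$w(x)=\operatorname{Re}(e^{-ix}I)+o(1),\qquad I=\frac{e^{-\sqrt2}}\pi\int e^{-(\rho^2\cos\vartheta+i\omega/2)v^2}dv\ne0.$$
Choose $x_k$ with $e^{-ix_k}I=|I|$. ∎

### 6.2 The hypotheses

Let $R'=R+1$, $W\ge2$ and $a>0$. For $x>0$ put
$$d(x)=ae^{-R'x}w(Wx),\qquad g_0(x)=C_0ae^{-R'x}(1-e^{-Wx})^j,$$
and let both vanish for $x\le0$. By Lemma 9(3), $0\le g_t\le2g_0$.

We claim that $g_t\in\mathcal G$ for all $|t|\le1$ provided that
$$aW^\alpha\le\varepsilon_0\quad\text{and}\quad ak^3e^{2k}\le\varepsilon_0, \tag{18}$$
where $\varepsilon_0\in(0,1)$ is a small constant.

*(A3) and (A4).* The integrals are at most $Ca\log W$ and $Ca$.

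*(A1).* The Laplace transform of $(1-e^{-Wx})^j$ is $j!\,W^j/\prod_{m=0}^j(p+mW)$. So
$$|\hat g_0(u)|\le Ca(1+|u|)^{-1}\min\big(1,(W/|u|)^j\big),$$
and $g_0$ contributes at most $CaW^\alpha$.

In the definition of $d$ we may replace $e^{-R'x}$ by a fixed Schwartz function that agrees with it on $x\ge0$. Multiplication by this function is bounded for the norm in (A1), since $(1+|u+v|)^\alpha\le(1+|u|)^\alpha(1+|v|)^\alpha$. By Lemma 9(3), $d$ also contributes at most $CaW^\alpha$.

*(A2).* Let $\phi=e^{-R'x}v(x)$, where $v$ is holomorphic on $|\arg x|<\gamma$ and $|(x\partial_x)^mv|\le M$ there for $m\le2$. In $\mathcal M\phi(c+iy)$, rotate the ray towards the angle $\gamma\operatorname{sgn}y$ and integrate by parts twice. Since $\gamma<\pi/2$,
$$|\mathcal M\phi(c+iy)|\le CMe^{-\gamma|y|}|c+iy|^{-2}.$$
The operator $x\partial_x$ commutes with dilations. We may therefore take $M=Ca$ for $g_0$, and $M=Cak^2/N_k\le Cak^3e^{2k}$ for $d$. This proves the claim.

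### 6.3 Conclusion

By Lemma 9(1), $\hat d(u)=a(WN_k)^{-1}\Lambda((R'-iu)/W)$. Under (18) this gives
$$|\hat d(u)|\le\exp\big(-k\cos\vartheta\,(W/|R'-iu|)^\rho\big).$$
Put $U=3\kappa\sigma^{-1}\sqrt{\log n}$, and suppose that
$$k\cos\vartheta\,\big(W/(2U)\big)^\rho\ge2\log n. \tag{19}$$
Then Lemma 8 applies with $\varepsilon=n^{-2}$. By (13) and (14), $\|p_1-p_{-1}\|_1\le C/n$.

*Proof of (4).* Take $W=MW_n$, $k=\frac\alpha4\log W$ and $a=\varepsilon_0W^{-\alpha}$. Then (18) holds. Since $k\ge\alpha\ell/4$ and $(W_n/U)^\rho\asymp(\log n)/\ell$, (19) holds for a large constant $M$. At $x=x_k/W$,
$$x^c|d(x)|\ge(k/W)^cW^{-\alpha}/C\asymp r_n.$$
Now apply (15).

*Proof of (5).* Take $k=M(\log n)^\chi$, $W=x_k/x_0\asymp k$ and $a=e^{-3k}$. Then (18) holds. Since $\chi(1+\rho)-\rho/2=1$, (19) holds for a large constant $M$. Finally $d(x_0)\ge e^{-3k}/C$, and (15) applies. ∎

## 7. The lower bound in Theorem 2

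There is nothing to prove if $\kappa=\infty$. Otherwise, the triangle inequality in (14) is too crude for the exact constant. We write the main part of (14) as the correlation of a test function with a centred Poisson sum, and bound the variance of that sum.

**The hypotheses.** Fix $M>1$ with $M^2\kappa^2/\sigma^2\ge40$. Put
$$A_*=\frac{\kappa^2}{\sigma^2}+\frac2{M^2},\qquad U^2=(A_*+M^{-2})\log n,$$
$$q(x)=\frac1{iU}\frac{d}{dx}e^{iUx-x^2/M^2}=\Big(1+\frac{2ix}{UM^2}\Big)e^{iUx-x^2/M^2}.$$
On the real line, $\operatorname{Re}q$ is even. The integral of $q$ along every horizontal line is zero. Define
$$\nu_t=a_0e^{-x^2/(2M^2)}+t\varepsilon_n\operatorname{Re}q,\qquad g_t=x^2\nu_t,\qquad d=\varepsilon_nx^2\operatorname{Re}q.$$
Choose $a_0>0$ so small that $(0,\sigma,2g_0)\in\Theta_2$ and $|g_0|_\beta\le Q/M$. Choose $\varepsilon_n>0$ so that $|d|_\beta=(1-1/M)Q$.

The functions $x^2q(x)e^{-iUx}$ converge in Schwartz space to $x^2e^{-x^2/M^2}$. Therefore
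$$\|d\|_2\sim(1-1/M)\,QU^{-\beta},\qquad\varepsilon_n\asymp U^{-\beta}.$$
For large $n$ we thus have $\nu_0/2\le\nu_t\le2\nu_0$, and the whole family lies in $\Theta_2(\beta,Q)$.

We show that $\|p_1-p_{-1}\|_1\to0$. Let $\mathcal S=\{s:\lambda(s)\ge\kappa/8\}$. By (13), its Lebesgue measure is at most $64n/\kappa^2$.

**Outside $\mathcal S$.** We have $|\hat d|\le1$ on $\mathbb R$. On $[-U/2,U/2]$ we have $|\hat d|\le CU^3e^{-M^2U^2/16}\le n^{-2}$. Lemma 8, with $U/2$ in place of $U$, gives
$$\int_{\mathcal S^c}\|\varrho_{t,s}\|_1\,ds\le Cn(n^{-2}+n^{-4}). \tag{20}$$

**On $\mathcal S$.** Fix $t$ and a measurable $F:\mathbb R^N\to[-1,1]$. Since $\nu_t$ is finite and symmetric,
$$Y=\sigma\xi+\sum_{(s,x)\in\Pi}x\,e(s).$$
Here $\xi$ is standard normal, and $\Pi$ is an independent Poisson process with intensity $\nu_t(x)\,ds\,dx$.

Since $\operatorname{Re}q$ is even with integral zero, $h(u)=\varepsilon_n\int e^{iux}\operatorname{Re}q(x)\,dx$. Hence
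$$\int F\varrho_{t,s}=\varepsilon_n\operatorname{Re}\int\varphi_s(x)q(x)\,dx,\qquad\varphi_s(x)=EF(Y+xe(s)). \tag{21}$$
Put
$$\mathcal E_s(z)=\exp\Big(\frac{z\,e(s)\cdot\xi}\sigma-\frac{z^2\lambda(s)^2}{2\sigma^2}\Big).$$
The Gaussian shift formula gives $\varphi_s(x+z)=E[F(Y+xe(s))\mathcal E_s(z)]$ for real $x,z$. This extends $\varphi_s$ to an entire function, bounded on horizontal strips. For real $y$, we have $|\mathcal E_s(iy)|^2\le e^{y^2\kappa^2/\sigma^2}$.

Take $y=U/A_*$ and define
$$\Xi=\sum_{(s,x)\in\Pi,\ s\in\mathcal S}\frac{q(x+iy)}{\nu_t(x)}\,\mathcal E_s(iy).$$
The Mecke formula [12, Theorem 4.1] states that a Poisson process with intensity measure $\mathsf m$ satisfies
$$E\sum_{z\in\Pi}G(z,\Pi)=\int EG(z,\Pi+\delta_z)\,\mathsf m(dz)$$
for integrable $G$. Apply it conditionally on $\xi$, and then shift the contour back to the real line:
$$E[F(Y)\Xi]=\int_{\mathcal S}\!\int\varphi_s(x+iy)q(x+iy)\,dx\,ds=\int_{\mathcal S}\!\int\varphi_s(x)q(x)\,dx\,ds. \tag{22}$$

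Given $\xi$, the sum $\Xi$ has mean zero, because $\int q(x+iy)\,dx=0$. Also
$$|q(x+iy)|\le C(1+|x|)e^{-Uy+(y^2-x^2)/M^2}.$$
The variance formula for Poisson sums now gives
$$E|\Xi|^2\le Cn\,e^{y^2\kappa^2/\sigma^2}\int\frac{|q(x+iy)|^2}{\nu_t(x)}dx\le Cn\,e^{A_*y^2-2Uy}=Cn^{-1/(M^2A_*)}.$$
By (21) and (22), $|\int_{\mathcal S}\int F\varrho_{t,s}\,ds|\le\varepsilon_n(E|\Xi|^2)^{1/2}$. This tends to zero uniformly in $F$ and $t$. Together with (14) and (20), it proves $\|p_1-p_{-1}\|_1\to0$.

By (15),
$$\liminf_{n\to\infty}(\log n)^\beta\inf_{\check g}\sup_{\Theta_2(\beta,Q)}E\|\check g-g\|_2^2\ge\Big(1-\frac1M\Big)^2Q^2\Big(\frac{\kappa^2}{\sigma^2}+\frac3{M^2}\Big)^{-\beta}.$$
Let $M\to\infty$. ∎

## 8. The constant $\kappa$ for standard kernels

**Lévy increments.** For $K=1_{[0,\Delta)}$ we have $\kappa^2=1/\Delta$.

**Ornstein–Uhlenbeck process.** Let $K(t)=e^{-\lambda t}1_{t\ge0}$ with a constant $\lambda>0$. Every $f\in V$ is a multiple of $e^{\lambda s}$ on each grid cell, and $V$ contains such a function supported on one cell. So
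$$\kappa^2=\frac{2\lambda}{1-e^{-2\lambda\Delta}}.$$

**Well-balanced Ornstein–Uhlenbeck process.** Let $K(t)=e^{-\lambda|t|}$ and $x=\lambda\Delta$. Every $f\in V$ is continuous and solves $f''=\lambda^2f$ on each cell. So $|f|$ is largest at a grid point. With $f_j=f(j\Delta)$, direct integration gives
$$\|f\|_2^2=\sum_j(a_0f_j^2+2a_1f_jf_{j+1}),\qquad a_0=\frac{\sinh x\cosh x-x}{\lambda\sinh^2x},\quad a_1=\frac{x\cosh x-\sinh x}{2\lambda\sinh^2x}.$$
Every finitely supported sequence $(f_j)$ occurs. Hence $\kappa^2$ is the diagonal entry of the inverse of this Toeplitz form:
$$\kappa^2=(a_0^2-4a_1^2)^{-1/2}=\frac{\lambda}{\sqrt{1-(\lambda\Delta/\sinh\lambda\Delta)^2}}.$$
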